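# Optimal Steady-State Diffusion Approximations for Nonsmooth Stochastic Approximation with Degenerate Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of contractive stochastic approximation with constant stepsize $\alpha$ and Markovian, multiplicative noise. When the mean operator admits a linearization with quadratic remainder at its fixed point, the scaled error is known to lie within $O(\sqrt\alpha)$ of a Gaussian law. Q-learning with tied optimal actions has no such linearization, and the best rate previously available for it is, to our knowledge, $O(\alpha^{1/4})$. We prove that the rate $O(\sqrt\alpha)$ holds for every contraction and every noise covariance, including singular ones, when the Gaussian law is replaced by the stationary law of a nonlinear diffusion. The bound holds in the Wasserstein distance of order $p\ge2$ under $2p$ noise moments, and its order is sharp. It follows that Richardson–Romberg extrapolation reduces the bias of Q-learning to $O(\alpha)$, with or without ties. The proof compares the noise with Brownian motion one dyadic scale at a time. A directional integration by parts makes the errors summable over scales, although the drift is only Lipschitz.

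## 1. Introduction

Constant stepsizes are widely used in reinforcement learning and stochastic optimization because the iterates forget their initial condition geometrically fast. The price is a persistent error of order $\sqrt\alpha$. Correcting the bias of such an algorithm, or quantifying its uncertainty, requires the distribution of this error.

For smooth problems, the error divided by $\sqrt\alpha$ is asymptotically Gaussian (Pflug 1986, Chen et al. 2022). Zhang and Xie (2026a) recently obtained the optimal rate $O(\sqrt\alpha)$ for this approximation, assuming a linearization with quadratic remainder at the fixed point.

That assumption fails for a basic algorithm. The Bellman operator takes a maximum over actions, and a tie between optimal actions places a kink exactly at the fixed point. Zhang et al. (2024) showed that the scaled error still converges, but that its limit may have nonzero mean. Their passage from general to Gaussian noise costs $O(\alpha^{1/4})$, which leaves a remainder of order $\alpha^{3/4}$ in the bias of Q-learning. Whether the optimal rate survives the loss of differentiability has remained open. We show that it does.

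Two features make the problem difficult. First, the kink does not disappear under scaling, so the limiting diffusion has a nonsmooth drift. Second, the noise is often degenerate. A state–action pair with a deterministic reward and transition receives no noise of its own, and errors reach it only through the drift. Elliptic regularity is therefore unavailable.

Huang, Ji, and Zhang (2026) meet a similar pair of obstacles in a many-server queue with a kinked drift and a vanishing volatility. They estimate derivatives direction by direction. Each direction is reproduced by a perturbation of the driving Brownian motion, and integration by parts turns a derivative of the rough coefficient into a Gaussian weight with an integrable singularity. We carry this idea to stochastic approximation. The error made in replacing the noise by Brownian motion always lies in the range of the noise covariance, so a Brownian perturbation can reproduce it even when that covariance is singular.

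### 1.1. Main Contributions

First, we bound the steady-state Wasserstein error by $C\sqrt\alpha$ for an arbitrary contraction (Theorem 1). Neither differentiability nor nondegeneracy is assumed. The order cannot be improved (Proposition 1), and the result extends to polynomially decreasing stepsizes (Theorem 2).

Second, for directionally differentiable operators with quadratic remainder, we expand the bias up to an $O(\alpha)$ error (Corollary 1). This covers asynchronous Q-learning along a single trajectory with any pattern of ties (Corollary 2).

Third, we prove a finite-horizon bound for the Euler scheme with non-Gaussian increments, Lipschitz drift, and degenerate additive noise (Proposition 2). It requires no contraction and contains no logarithmic factor.

### 1.2. Related Works

**Distributional approximations for stochastic approximation.** Bias expansions and extrapolation were developed for smooth stochastic gradient descent by Dieuleveut et al. (2020), and for Q-learning with a unique optimal policy by Zhang and Xie (2024). The closest works are Zhang et al. (2024), who treat nonsmooth operators with independent data, and Zhang and Xie (2026a), who treat Markovian data in both the differentiable and the nondifferentiable regimes. The optimal rate in the latter concerns the linearizable regime. Kong and Srikant (2026), Zhang and Xie (2026b), and Liu (2026) give further Gaussian approximations, and Wang (2026) studies distributional expansions for Q-learning.

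**Derivative bounds and couplings.** Stein's method handles piecewise-linear drifts under uniform ellipticity (Gurvich 2014, Braverman and Dai 2017). Huang et al. (2026) let one volatility vanish in a two-dimensional model. We apply their perturbation idea to a coupling error instead of a Poisson equation. The dyadic midpoint construction comes from Komlós et al. (1975); Davie (2014) applies such constructions to stochastic differential equations. For independent data with exponential moments, the strong approximation of Zaitsev (1998) would give $O(\sqrt\alpha\log(1/\alpha))$. Removing the logarithm requires cancellation inside the drift integral, for which we use a conditioning argument in the spirit of Davie (2007) and Butkovsky et al. (2021), who work with nondegenerate noise. Our conditional normal coupling adapts the method of Bonis (2020).

### 1.3. Notation and Organization

We write $|\cdot|$ for a fixed norm on $\mathbb R^d$ and for the Euclidean norm on the noise space $\mathbb R^r$. Let $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, and let $W_p$ be the corresponding Wasserstein distance. Inside $W_p$, a random variable stands for its law. The exponent $p\ge2$ is fixed. For martingale differences $D_i$, Burkholder's and Minkowski's inequalities give

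$$\Big\|\sum_iD_i\Big\|_p\le C\Big(\sum_i\|D_i\|_p^2\Big)^{1/2}.\tag{1}$$

Section 2 formulates the model. Section 3 states the error bounds and outlines their proof. Section 4 treats Q-learning, and Section 5 concludes. All proofs appear in the supplementary material.

## 2. Problem Formulation

Let $(\xi_k)$ be a Markov chain on a Polish space, with kernel $P$ and invariant law $\mu$. For a measurable map $T$ and deterministic $\theta_0\in\mathbb R^d$, consider

$$\theta_{k+1}=\theta_k+\alpha_k\big(T(\xi_{k+1},\theta_k)-\theta_k\big).\tag{2}$$

Unless stated otherwise, $\alpha_k\equiv\alpha$.

**Assumption 1.** The maps $T(x,\cdot)$ are $L$-Lipschitz. The mean operator $\bar T(\theta)=\int T(x,\theta)\,\mu(dx)$ is well defined and satisfies $|\bar T(\theta)-\bar T(\theta')|\le\gamma|\theta-\theta'|$ for some $\gamma<1$.

Let $\theta^*$ be the fixed point of $\bar T$, and put $w(x)=T(x,\theta^*)-\theta^*$.

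**Assumption 2.**

1. The chain is uniformly ergodic: $\sup_x\|P^k(x,\cdot)-\mu\|_{\rm TV}$ decays geometrically.
2. The chain has an atom: there is a set $\mathsf D$ with $\mu(\mathsf D)>0$ on which $P(x,\cdot)$ does not depend on $x$.
3. $\sup_x\int|w|^{2p}\,dP(x,\cdot)<\infty$.

The first two conditions hold for independent data and for irreducible aperiodic finite chains. By the splitting of Nummelin (1978), the atom may be replaced by a one-step minorization on a set of positive $\mu$-measure.

### 2.1. Normalization

Define

$$\tilde\theta_k=\frac{\theta_k-\theta^*}{\sqrt{\alpha_k}},\qquad F(u)=\bar T(\theta^*+u)-\theta^*,\qquad H_\alpha(y)=\frac{F(\sqrt\alpha\,y)}{\sqrt\alpha}.$$

Both $F$ and $H_\alpha$ are $\gamma$-contractions that vanish at zero. Let $\Sigma=\lim_n n^{-1}\operatorname{Cov}\big(\sum_{k=1}^nw(\xi_k)\big)$. Write $\Sigma=\sigma\sigma^\top$ with $\sigma\in\mathbb R^{d\times r}$ and $r=\operatorname{rank}\Sigma$. Any rank is allowed.

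### 2.2. Diffusion Approximation

With $B$ an $r$-dimensional standard Brownian motion, consider

$$dY_t=\big(H_\alpha(Y_t)-Y_t\big)\,dt+\sigma\,dB_t.\tag{3}$$

By variation of constants, two solutions driven by the same $B$ satisfy

$$|Y_t-Y'_t|\le e^{-(1-\gamma)t}|Y_0-Y'_0|.\tag{4}$$

The same formula gives $\sup_t\|Y_t\|_q\le C_q(1+|Y_0|)$ for deterministic $Y_0$ and every $q\geq 1$. Hence (3) has a unique stationary law $\pi_\alpha$, whose moments are bounded uniformly in $\alpha$.

Our main bound needs nothing more. To replace $\pi_\alpha$ by a limit that does not depend on $\alpha$, we use the following condition.

**Assumption 3.** There are a positively homogeneous map $H$ and a constant $K_0$ such that $|F(u)-H(u)|\le K_0|u|^2$ for all $u$.

The map $H=\lim_{\alpha\downarrow0}H_\alpha$ is then a $\gamma$-contraction, and it need not be linear. Let $\pi$ be the stationary law of (3) with $H$ in place of $H_\alpha$, and put $\bar y=\int y\,\pi(dy)$.

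## 3. Analysis of the Diffusion Approximation

### 3.1. Steady-State Error Bounds

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There are constants $\alpha_*>0$ and $C<\infty$ such that, for all $\alpha\le\alpha_*$, all initial conditions, and all $k\ge0$,*

$$W_p(\tilde\theta_k,\pi_\alpha)\le C\sqrt\alpha+Ce^{-(1-\gamma)\alpha k/4}\big(1+|\tilde\theta_0|\big).\tag{5}$$

*In particular, under every invariant law of $(\theta_k,\xi_k)$,*

$$W_p(\tilde\theta,\pi_\alpha)\le C\sqrt\alpha .\tag{6}$$

*The constants depend only on $d$, the norm, $p$, $L$, $\gamma$, $P$, and $w$. Under Assumption 3, both bounds hold with $\pi$ in place of $\pi_\alpha$, and $C$ then also depends on $K_0$.*

The constants do not depend on the number or position of the kinks. Taking expectations yields the bias expansion.

**Corollary 1.** *Under Assumptions 1–3, let $\theta_k^{(\alpha)}$ denote the iterate with stepsize $\alpha$. For all sufficiently small $\alpha$,*

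$$\limsup_{k\to\infty}\big|\mathbb E\theta_k^{(\alpha)}-\theta^*-\sqrt\alpha\,\bar y\big|\le C\alpha,\qquad \limsup_{k\to\infty}\big|2\,\mathbb E\theta_k^{(\alpha)}-\mathbb E\theta_k^{(4\alpha)}-\theta^*\big|\le C\alpha .$$

The same diffusion describes the last iterate when the stepsize decreases slowly.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, and let $\alpha_k=\bar a(k+k_0)^{-\kappa}$ with $\bar a>0$, $\kappa\in(0,1)$, and $k_0$ sufficiently large. There is a constant $C$, which may also depend on $\theta_0,\bar a,\kappa,k_0$, such that*

$$W_p(\tilde\theta_k,\pi_{\alpha_k})\le C\big(k^{-\kappa/2}+k^{-(1-\kappa)}\big),\qquad k\ge1.$$

*Under Assumption 3, the bound holds with $\pi$ in place of $\pi_{\alpha_k}$.*

### 3.2. Sharpness of the Bounds

The following example has a kink at its fixed point and a covariance of rank one. As in Huang et al. (2026), a sine test function detects the skewness that the diffusion discards.

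**Proposition 1.** *Let the $\xi_k$ be independent, identically distributed, bounded real variables with mean zero, variance one, and $\mathbb E\xi_1^3\ne0$. On $\mathbb R^3$ with the maximum norm, let*

$$T(x,\theta)=\Big(x,\ \tfrac12\max\{\theta^{1},0\},\ \tfrac12(1-\cos\theta^{1})\Big),$$

*where superscripts denote coordinates. Assumptions 1–3 hold, and in stationarity*

$$\liminf_{\alpha\downarrow0}\frac{W_1(\tilde\theta,\pi)}{\sqrt\alpha}\ge\frac{|\mathbb E\xi_1^3|}{18}e^{-1/4}.$$

*Moreover, both quantities in Corollary 1 have exact order $\alpha$.*

### 3.3. Dyadic Comparison and Directional Bounds

Moment estimates and regeneration reduce Theorem 1 to the following statement.

**Proposition 2.** *Let $b:\mathbb R^d\to\mathbb R^d$ be $L$-Lipschitz with $|b(0)|\le L$, and let $\sigma$ be any $d\times r$ matrix. Let the $\zeta_k$ be independent and identically distributed in $\mathbb R^r$, with mean zero, identity covariance, and $\mathbb E|\zeta_1|^{2p}<\infty$. Define*

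$$y_{k+1}=y_k+\alpha b(y_k)+\sqrt\alpha\,\sigma\zeta_{k+1},\qquad dY_t=b(Y_t)\,dt+\sigma\,dB_t,\qquad Y_0=y_0.$$

*If $N$ is a power of two and $N\alpha\le1$, then*

$$W_p(y_N,Y_{N\alpha})\le C(1+|y_0|)\sqrt\alpha,$$

*where $C$ depends on $b$ only through $L$.*

For each dyadic $h$, we keep the random walk on the grid of mesh $h$ and fill the gaps with Brownian bridges. The finest of these processes is essentially the random walk, and the coarsest is essentially Brownian motion. Consecutive processes can be coupled so that they differ by a centered perturbation $e$ of size $\sqrt\alpha$ that vanishes on the coarser grid. The Lipschitz property alone would charge $\sqrt\alpha$ to each of the $\log_2N$ scales.

To do better, we reproduce the displacement $\sigma e_s$ by tilting the Brownian bridge $\beta$ that contains time $s$. If $v_s$ is the variance of that bridge at $s$, integration by parts gives

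$$\mathbb E\big[\nabla b(Y_s)\sigma e_s\big]=\mathbb E\Big[b(Y_s)\,\frac{e_s\cdot\beta_s}{v_s}\Big]+O(h\sqrt\alpha).\tag{7}$$

This identity never inverts $\Sigma$, and the singularity $v_s^{-1/2}$ of its weight is integrable in time. Its right side involves $b$ instead of $\nabla b$, so it is stable under small displacements in every direction. We may therefore freeze the drift over a window of length about $h^{2/3}$ and average over the noise in that window. The cost of scale $h$ falls to $\sqrt\alpha\,(h^{1/6}+\sqrt{\alpha/h})$, and these costs sum to $O(\sqrt\alpha)$.

## 4. Analysis of Q-Learning with Ties

Consider a finite Markov decision process with discount factor $\delta<1$, transition probabilities $\mathsf p(s'\mid s,a)$, and rewards with $2p$ moments. A fixed behavior policy gives every action positive probability and induces an irreducible aperiodic chain on the states. On observing the transition $\xi=(s,a,R,s')$, Q-learning updates

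$$Q(s,a)\leftarrow Q(s,a)+\alpha_k\Big(R+\delta\max_{a'}Q(s',a')-Q(s,a)\Big).$$

Let $Q^*$ and $V^*$ be the optimal value functions, $\mathcal A^*(s)$ the set of optimal actions, and $\mu(s,a)$ the stationary visit frequency.

**Corollary 2.** *Theorems 1 and 2 and Corollary 1 apply to Q-learning, with $\theta^*=Q^*$. The limit $\pi$ is the stationary law of*

$$dY(s,a)=\mu(s,a)\Big[\delta\sum_{s'}\mathsf p(s'\mid s,a)\max_{a'\in\mathcal A^*(s')}Y(s',a')-Y(s,a)\Big]dt+\sqrt{\mu(s,a)\,\varsigma(s,a)}\;dB(s,a),$$

*where $\varsigma(s,a)=\operatorname{Var}(R+\delta V^*(s')\mid s,a)$. The sets $\mathcal A^*(s)$ may have any size, and any of the variances may vanish.*

Table 1 compares these results with the earlier bounds known to us.

**Table 1.** Steady-state errors with constant stepsize.

| Setting | Earlier bound | This paper |
|---|---|---|
| Linearizable operator, Markovian data | $O(\sqrt\alpha)$ in $W_2$ (Zhang and Xie 2026a) | $O(\sqrt\alpha)$ in $W_p$ |
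| Q-learning with ties | $O(\alpha^{1/4})$ in $W_2$, independent data (Zhang et al. 2024) | $O(\sqrt\alpha)$ in $W_p$, Markovian data |
| Extrapolated bias with ties | $O(\alpha^{3/4})$ | $O(\alpha)$ |

## 5. Conclusion

A kink at the fixed point changes the limiting law of stochastic approximation, but the scaled error still approaches that law at rate $\sqrt\alpha$. A singular covariance does not slow it either, because the error being controlled lies in directions that the noise can reproduce.

Two questions remain. First, our proof uses exact regeneration, so it does not cover uniformly ergodic chains that admit only a multistep minorization. Second, we have not tracked how the constants depend on $d$ and $1-\gamma$, which matters for large decision processes.

## References

Ambrosio L, Gigli N, Savaré G (2008) *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser.

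Benveniste A, Métivier M, Priouret P (1990) *Adaptive Algorithms and Stochastic Approximations*. Springer.

Bonis T (2020) Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* 178.

Braverman A, Dai JG (2017) Stein's method for steady-state diffusion approximations of M/Ph/n+M systems. *Ann. Appl. Probab.* 27.

Butkovsky O, Dareiotis K, Gerencsér M (2021) Approximation of SDEs: A stochastic sewing approach. *Probab. Theory Related Fields* 181.

Chen Z, Mou S, Maguluri ST (2022) Stationary behavior of constant stepsize SGD type algorithms: An asymptotic characterization. *Proc. ACM Meas. Anal. Comput. Syst.* 6.

Davie AM (2007) Uniqueness of solutions of stochastic differential equations. *Int. Math. Res. Not.*

Davie AM (2014) KMT theory applied to approximations of SDE. *Stochastic Analysis and Applications 2014*. Springer.

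Dieuleveut A, Durmus A, Bach F (2020) Bridging the gap between constant step size stochastic gradient descent and Markov chains. *Ann. Statist.* 48.

Gurvich I (2014) Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. *Ann. Appl. Probab.* 24.

Huang J, Ji J, Zhang X (2026) Two-scale diffusion approximations for many-server queues with overdispersed arrivals. arXiv preprint, November 2026.

Komlós J, Major P, Tusnády G (1975) An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32.

Kong ST, Srikant R (2026) Finite-sample Wasserstein error bounds and concentration inequalities for nonlinear stochastic approximation. arXiv:2602.02445.

Liu X (2026) Sharp Gaussian approximation for Q-learning. arXiv:2611.19850.

Meyn S, Tweedie RL (2009) *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press.

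Nummelin E (1978) A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43.

Pflug GC (1986) Stochastic minimization with constant step-size: Asymptotic laws. *SIAM J. Control Optim.* 24.

Villani C (2009) *Optimal Transport: Old and New*. Springer.

Wang S (2026) Understanding the asymptotic transience of Q-learning via distributional expansion. arXiv:2611.14926.

Zaitsev AY (1998) Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Statist.* 2.

Zhang Y, Huo D, Chen Y, Xie Q (2024) Prelimit coupling and steady-state convergence of constant-stepsize nonsmooth contractive SA. *ACM SIGMETRICS*.

Zhang Y, Xie Q (2024) Constant stepsize Q-learning: Distributional convergence, bias and extrapolation. *Reinforcement Learning Journal* 3.

Zhang Y, Xie Q (2026a) Steady-state convergence of stochastic approximation. arXiv:2609.14922.

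Zhang Y, Xie Q (2026b) Gaussian approximation in Wasserstein-p: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.

---

# Supplementary Material

## EC.1. A Conditional Normal Coupling

We use two facts from optimal transport. A weakly continuous curve of laws $\nu_t$ with finite $p$th moments, solving the continuity equation with velocity $\mathbf v_t$, has $W_p$-length at most $\int\|\mathbf v_t\|_{L^p(\nu_t)}\,dt$ (Ambrosio et al. 2008, Theorem 8.3.1). Optimal couplings can be chosen measurably in their marginals (Villani 2009, Corollary 5.22).

**Lemma EC.1.** *Let the $\zeta_i$ be as in Proposition 2. For $n\ge1$, put*

$$A=\sum_{i=1}^{2n}\zeta_i,\qquad M'=\frac12\sum_{i=1}^n(\zeta_i-\zeta_{n+i}).$$

*On an extended probability space there is $M\sim N(0,\frac n2I)$, independent of $A$, with $\|M'-M\|_p\le C$. Moreover,*

$$W_p\Big(\sum_{i=1}^n\zeta_i,\ N(0,nI)\Big)\le C.\tag{EC.1}$$

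*The constant does not depend on $n$.*

*Proof.* Let $\eta_i=(\zeta_i-\zeta_{n+i})/\sqrt2$ and $S=\sum_i\eta_i=\sqrt2M'$. The $\eta_i$ are independent and symmetric, with identity covariance. Exchanging $\zeta_i$ and $\zeta_{n+i}$ reverses the sign of $\eta_i$ and leaves $A$ and the other $\eta_j$ unchanged.

Take an independent $Z\sim N(0,I)$. For $t\in[1,n]$, set $q_t=\sqrt{1-t/n}$ and $S_t=q_tS+\sqrt t\,Z$. Then $\|S_1-S\|_p\le\|S\|_p/n+\|Z\|_p\le C$, and $S_n=\sqrt nZ$ is independent of $A$. Given $A$, the law of $S_t$ solves the continuity equation with velocity

$$\mathbf v_t=\mathbb E[\dot S_t\mid A,S_t]=-\frac1{2nq_t}\,\mathbb E\Big[S-\frac{nq_t}{\sqrt t}Z\ \Big|\ A,S_t\Big].$$

Fix $t<n$, and put

$$u_i=\frac{2q_t\eta_i}{\sqrt t},\qquad I_i=\mathbb I\{2|\eta_i|\le\sqrt t\},\qquad \Lambda_i=e^{-u_i\cdot Z-|u_i|^2/2}.$$

For bounded measurable $f$, the exchange followed by a Gaussian shift gives

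$$\mathbb E[\eta_iI_if(A,S_t)]=-\mathbb E[\eta_iI_if(A,S_t-\sqrt t\,u_i)]=-\mathbb E[\eta_iI_i\Lambda_if(A,S_t)].$$

Thus $\mathbb E[\eta_iI_i(1+\Lambda_i)\mid A,S_t]=0$. Subtracting half of these terms yields

$$\mathbf v_t=-\frac{1}{2nq_t}\mathbb E\Big[\sum_{i=1}^n\Delta_i\ \Big|\ A,S_t\Big],\qquad \Delta_i=\eta_i(1-I_i)+\frac12\eta_iI_i(1-\Lambda_i)-\frac{q_t}{\sqrt t}Z.$$

Given $Z$, the $\Delta_i$ are independent and identically distributed. Since $|u_i|\le1$ when $I_i=1$,

$$|\Delta_i|\le Ct^{-1/2}(1+|\eta_i|^2)e^{2|Z|}.$$

By the symmetry of $\eta_i$,

$$\mathbb E[\Delta_i\mid Z]=\frac12\mathbb E\big[\eta_iI_ie^{-|u_i|^2/2}\sinh(u_i\cdot Z)\mid Z\big]-\frac{q_t}{\sqrt t}Z.$$

On $\{I_i=1\}$, we have $|e^{-|u_i|^2/2}\sinh(u_i\cdot Z)-u_i\cdot Z|\le C|u_i|^3e^{2|Z|}$. Also, $\mathbb E[\eta_i\eta_i^\top I_i]$ differs from the identity by at most $4\mathbb E|\eta_i|^4/t$. The linear terms therefore cancel, leaving

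$$|\mathbb E[\Delta_i\mid Z]|\le Ct^{-3/2}e^{2|Z|}.$$

Applying (1) conditionally on $Z$ gives $\|\sum_i\Delta_i\|_p\le C(\sqrt{n/t}+nt^{-3/2})$. Consequently,

$$\int_1^n\|\mathbf v_t\|_p\,dt\le C\int_1^n\frac{(nt)^{-1/2}+t^{-3/2}}{\sqrt{1-t/n}}\,dt\le C.$$

By Minkowski's inequality, the $W_p$ distance between the conditional law of $S$ given $A$ and $N(0,nI)$ has $L^p$ norm at most $C$. A measurable choice of optimal couplings, divided by $\sqrt2$, produces $M$. Its conditional law does not depend on $A$, so it is independent of $A$.

Let $d_n$ be the left side of (EC.1). Write $\sum_{i\le n}\zeta_i=A/2+M'$. Replace $M'$ by $M$, and then replace $A$ by an $N(0,2nI)$ vector independent of $M$. This gives $d_n\le C+d_{2n}/2$. Since $d_n\le C\sqrt n$ by (1), iteration proves (EC.1). ∎

## EC.2. Proof of Proposition 2

Mollifying $b$ preserves its Lipschitz constant and changes $b$, $y_N$, and $Y_{N\alpha}$ by uniformly small amounts. We may therefore assume that $b$ is continuously differentiable. Write $t_N=N\alpha$.

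### EC.2.1. Interpolating Noise Processes

For a continuous path $X$ with $X_0=0$, let $\Gamma(X)$ solve $Y_t=y_0+\int_0^tb(Y_s)\,ds+\sigma X_t$. Gronwall's inequality gives, for $t\le1$,

$$|\Gamma(X)_t-\Gamma(X')_t|\le C\sup_{s\le t}|X_s-X'_s|,\qquad |\Gamma(X)_t|\le C\Big(1+|y_0|+|X_t|+\int_0^t|X_s|\,ds\Big).\tag{EC.2}$$

For $h\in\{\alpha,2\alpha,4\alpha,\dots,t_N\}$, let $X^h$ equal $\sqrt\alpha\sum_{j\le t/\alpha}\zeta_j$ at the multiples $t$ of $h$. Between these times, interpolate by independent Brownian bridges. By (1) and (EC.2), $\|\Gamma(X^h)_t\|_p\le C(1+|y_0|)$.

At the finest scale, $Y=\Gamma(X^\alpha)$ satisfies the recursion for $y_k$ up to the error $\int_{k\alpha}^{(k+1)\alpha}[b(Y_s)-b(Y_{k\alpha})]\,ds$. This error has $L^p$ norm at most $C(1+|y_0|)\alpha^{3/2}$. The discrete Gronwall inequality yields

$$\|\Gamma(X^\alpha)_{t_N}-y_N\|_p\le C(1+|y_0|)\sqrt\alpha.\tag{EC.3}$$

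At the coarsest scale, $X^{t_N}$ is one Brownian bridge plus a linear function. Coupling its endpoint by (EC.1), and using (EC.2), gives

$$W_p\big(\Gamma(X^{t_N})_{t_N},\Gamma(B)_{t_N}\big)\le C\sqrt\alpha.\tag{EC.4}$$

### EC.2.2. Brownian Perturbations at One Scale

**Lemma EC.2.** *For $h\in\{2\alpha,4\alpha,\dots,t_N\}$,*

$$W_p\big(\Gamma(X^h)_{t_N},\Gamma(X^{h/2})_{t_N}\big)\le C(1+|y_0|)\sqrt\alpha\,\Big(h^{1/6}+\sqrt{\alpha/h}\Big).$$

*Proof.* **Coupling.** Call $[ih,(i+1)h]$ block $i$, for $i\ge0$. Apply Lemma EC.1 independently in each block and multiply by $\sqrt\alpha$. This gives independent triples $(A_i,M'_i,M_i)$, where $A_i$ is the increment of the walk and $M'_i$ is its midpoint displacement. The vector $M_i\sim N(0,\frac h4I)$ is independent of $A_i$, and $\|M'_i-M_i\|_p\le C\sqrt\alpha$.

Let $\beta$ consist of independent Brownian bridges on the half-blocks, independent of the triples. With $\psi_h(u)=1-|2u/h-1|$, define for $u\in[0,h]$

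$$X_{ih+u}=X_{ih}+\frac uhA_i+\psi_h(u)M_i+\beta_{ih+u},\qquad e_{ih+u}=\psi_h(u)(M'_i-M_i).$$

By Lévy's midpoint construction, $X$ has the law of $X^h$ and $X+e$ has the law of $X^{h/2}$. Moreover, $\mathbb Ee_s=0$, $\|e_s\|_p\le C\sqrt\alpha$, and $e_{t_N}=0$. Let $\mathcal F_i$ be generated by all variables in the blocks before block $i$.

Put $Y=\Gamma(X)$, $Y'=\Gamma(X+e)$, and

$$R_t=\int_0^t\big[b(Y_s+\sigma e_s)-b(Y_s)\big]\,ds.$$

The process $D=Y'-Y-\sigma e$ satisfies $|D_t|\le|R_t|+L\int_0^t|D_s|\,ds$. Hence

$$\|Y'_{t_N}-Y_{t_N}\|_p\le C\sup_{t\le t_N}\|R_t\|_p.\tag{EC.5}$$

**Fluctuations.** Let $\rho_i$ be the increment of $R$ over block $i$. It is $\mathcal F_{i+1}$-measurable, and $\|\rho_i\|_p\le Ch\sqrt\alpha$. Set $k=\lceil h^{-1/3}\rceil$ and $\ell=kh$, so that $h^{2/3}\le\ell\le2h^{2/3}$. For $i\ge k$, let $\bar\rho_i=\mathbb E[\rho_i\mid\mathcal F_{i-k}]$.

Along each residue class modulo $k+1$, the variables $\rho_i-\bar\rho_i$ are martingale differences. There are at most $1/h$ blocks. By (1) and Cauchy–Schwarz over the classes, each partial sum of these variables has $L^p$ norm at most

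$$Ch\sqrt\alpha\,\sqrt{(k+1)/h}\le C\sqrt\alpha\,h^{1/3}.$$

The first $k$ blocks and one incomplete block contribute at most $C(k+1)h\sqrt\alpha$. Thus

$$\sup_t\|R_t\|_p\le C\sqrt\alpha\,h^{1/3}+\sum_{i\ge k}\|\bar\rho_i\|_p.\tag{EC.6}$$

**Integration by parts.** Fix $i\ge k$ and a time $s$ in the interior of a half-block $[s_-,s_+]$ of block $i$. Then $\beta_s\sim N(0,v_sI)$, where $v_s=2(s-s_-)(s_+-s)/h$.

On this half-block, write $\beta_u=\chi(u)\beta_s+\beta^\circ_u$. Here $\chi$ is the piecewise-linear function equal to one at $s$ and zero at $s_\pm$, and $\beta^\circ$ is independent of $\beta_s$. Let $\mathcal G$ be generated by $\beta^\circ$, the other bridges, and all the triples. Then $e_s$ is $\mathcal G$-measurable, $\mathcal F_i\subset\mathcal G$, and $\beta_s$ is independent of $\mathcal G$.

The derivative $\mathcal V_u$ of $Y_u$ with respect to $\beta_s$ solves

$$\mathcal V_u=\chi(u)\sigma+\int_{s_-}^u\nabla b(Y_t)\mathcal V_t\,dt.$$

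Gronwall's inequality gives $\mathcal V_s=\sigma+O(h)$, with a deterministic error bound. Put $\Xi=e_s\cdot\beta_s/v_s$. For $\lambda\in[0,1]$, Gaussian integration by parts in $\beta_s$ gives

$$\mathbb E\big[\nabla b(Y_s+\lambda\sigma e_s)\sigma e_s\mid\mathcal G\big]=\mathbb E\big[b(Y_s+\lambda\sigma e_s)\,\Xi\mid\mathcal G\big]+O(h|e_s|).\tag{EC.7}$$

The weight $\Xi$ depends only on block $i$, and $\|\Xi\|_2\le C\sqrt{\alpha/v_s}$.

**Averaging over the preceding blocks.** Let $t_0=(i-k)h$ and $z=Y_{t_0}$. Decompose

$$Y_s+\lambda\sigma e_s=z+\sigma(U+V)+\int_{t_0}^sb(Y_u)\,du,\qquad U=X_{ih}-X_{t_0},\quad V=X_s-X_{ih}+\lambda e_s.$$

The three objects $\mathcal F_{i-k}$, $U$, and $(V,\Xi,e_s)$ are independent. We make two replacements inside $\mathbb E[b(Y_s+\lambda\sigma e_s)\Xi\mid\mathcal F_{i-k}]$.

First, drop the integral. By (EC.2) restarted at $t_0$, its conditional $L^2$ norm is at most $C\ell(1+|z|)$. This replacement costs at most $C\ell(1+|z|)\|\Xi\|_2$.

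Second, replace $U$ by an independent $N(0,\ell I)$ vector. By (EC.1), this costs at most $C\sqrt\alpha\,\|\Xi\|_2$.

What remains is $\mathbb E[\varphi(V)\Xi]$, with $z$ held fixed and

$$\varphi(x)=\mathbb E\,b\big(z+\sigma(x+\sqrt\ell Z)\big),\qquad Z\sim N(0,I).$$

The formula $\nabla\varphi(x)=\ell^{-1/2}\mathbb E[b(z+\sigma(x+\sqrt\ell Z))Z^\top]$ shows that $\nabla\varphi$ is $C\ell^{-1/2}$-Lipschitz. Since $V-\beta_s$ is $\mathcal G$-measurable, we can integrate by parts back. Using $\mathbb Ee_s=0$,

$$\mathbb E[\varphi(V)\Xi]=\mathbb E[\nabla\varphi(V)e_s]=\mathbb E\big[(\nabla\varphi(V)-\nabla\varphi(0))e_s\big].$$

Because $\|V\|_2\le C\sqrt h$, this expression is bounded by $C\sqrt\alpha\sqrt{h/\ell}$.

**Summation.** Combine these estimates with (EC.7) and integrate over $\lambda$:

$$\big|\mathbb E[b(Y_s+\sigma e_s)-b(Y_s)\mid\mathcal F_{i-k}]\big|\le C\sqrt\alpha\,\Big\{h+\frac{\ell(1+|z|)+\sqrt\alpha}{\sqrt{v_s}}+\sqrt{h/\ell}\Big\}.$$

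The integral of $v_s^{-1/2}$ over a block is at most $C\sqrt h$. Both $\ell/\sqrt h$ and $\sqrt{h/\ell}$ are at most $2h^{1/6}$. Therefore

$$\|\bar\rho_i\|_p\le Ch\sqrt\alpha\,(1+|y_0|)\Big(h^{1/6}+\sqrt{\alpha/h}\Big).$$

Substituting into (EC.6) and (EC.5) proves the lemma. ∎

*Proof of Proposition 2.* The sums of $h^{1/6}$ and $\sqrt{\alpha/h}$ over dyadic $h\in[2\alpha,t_N]$ are bounded by absolute constants. Combine Lemma EC.2 with (EC.3), (EC.4), and the triangle inequality. ∎

## EC.3. Moment Bounds and Reduction to Independent Noise

Put $c=(1-\gamma)/2$.

### EC.3.1. A Stability Estimate

Given steps $\alpha_k\in(0,1]$, call a positive sequence $\omega$ *admissible* if $\omega_{k+1}\ge(1-c\alpha_k)\omega_k$. Say that a random sequence $\varepsilon$ has *order* $\omega$ if

$$\varepsilon_k=\varepsilon'_k+\varepsilon''_k+G_k-G_{k+1},$$

where the $\varepsilon'_k$ are martingale differences and

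$$\|\varepsilon'_k\|_p\le\sqrt{\alpha_k}\,\omega_k,\qquad \|\varepsilon''_k\|_p\le\alpha_k\omega_k,\qquad \|G_k\|_p\le\omega_k.$$

**Lemma EC.3.** *Let $\Phi$ be a $\gamma$-contraction. Suppose that $x_0=\bar x_0$ and*

$$x_{k+1}=(1-\alpha_k)x_k+\alpha_k\Phi(x_k)+\eta_k+\varepsilon_k,\qquad \bar x_{k+1}=(1-\alpha_k)\bar x_k+\alpha_k\Phi(\bar x_k)+\eta_k.$$

*If $\varepsilon$ has admissible order $\omega$ up to time $K$, then $\|x_k-\bar x_k\|_p\le C\omega_k$ for $k\le K$. The constant does not depend on $K$, $\omega$, or $\eta$.*

*Proof.* Define $E_0=0$ and $E_{k+1}=(1-\alpha_k)E_k+\varepsilon_k$. By linearity, we may bound the three parts of $E$ separately. Note that $\omega_{k+1}\ge(1-\alpha_k/2)\omega_k$.

For $\varepsilon''$, induction gives the bound $2\omega_k$. For the telescoping part, $E_k+G_k$ obeys the same recursion with input $\alpha_kG_k$, so $\|E_k\|_p\le3\omega_k$. For $\varepsilon'$, (1) gives $\|E_k\|_p^2\le CV_k$, where $V_0=0$ and $V_{k+1}=(1-\alpha_k)^2V_k+\alpha_k\omega_k^2$. Induction shows that $V_k\le4\omega_k^2$. Hence $\|E_k\|_p\le C_1\omega_k$ for a constant $C_1$.

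Now $z_k=x_k-\bar x_k-E_k$ satisfies $z_{k+1}=(1-\alpha_k)z_k+\alpha_k(\Phi(x_k)-\Phi(\bar x_k))$. Thus

$$\|z_{k+1}\|_p\le(1-2c\alpha_k)\|z_k\|_p+C_1\alpha_k\omega_k,$$

and induction gives $\|z_k\|_p\le C_1\omega_k/c$. ∎

### EC.3.2. Removing the Multiplicative Noise

Put $u_k=\theta_k-\theta^*$ and $g(x,u)=T(x,\theta^*+u)-T(x,\theta^*)-F(u)$. Then (2) becomes

$$u_{k+1}=(1-\alpha_k)u_k+\alpha_kF(u_k)+\alpha_kw(\xi_{k+1})+\alpha_kg(\xi_{k+1},u_k).$$

We compare it with the additive recursion

$$\bar u_{k+1}=(1-\alpha_k)\bar u_k+\alpha_kF(\bar u_k)+\alpha_kw(\xi_{k+1}),\qquad\bar u_0=u_0.\tag{EC.8}$$

**Lemma EC.4.** *Suppose that $\alpha_0$ is sufficiently small and $(1-c\alpha_k/2)\alpha_k\le\alpha_{k+1}\le\alpha_k$ for all $k$. With $\omega_k=\sqrt{\alpha_k}+|u_0|\prod_{j<k}(1-c\alpha_j/2)$,*

$$\|u_k\|_p+\|\bar u_k\|_p\le C\omega_k,\qquad\|u_k-\bar u_k\|_p\le C\sqrt{\alpha_k}\,\omega_k.$$

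*Proof.* The sequences $\omega_k$ and $\sqrt{\alpha_k}\,\omega_k$ are admissible. We use the Poisson decomposition of Benveniste et al. (1990). If $\mu(f)=0$ and $Pf$ is bounded, then $\hat f=\sum_{j\ge1}P^jf$ is bounded by $C\sup|Pf|$, and

$$f(\xi_{k+1})=\big[f(\xi_{k+1})+\hat f(\xi_{k+1})-\hat f(\xi_k)\big]+\hat f(\xi_k)-\hat f(\xi_{k+1}).\tag{EC.9}$$

The bracket is a martingale difference.

Apply (EC.9) to $w$, with $G_k=\alpha_k\hat w(\xi_k)$. Since $|\alpha_{k+1}-\alpha_k|\le\alpha_k^2$, the sequence $\alpha_kw(\xi_{k+1})$ has order $C\omega_k$.

Next, $g(\cdot,u)$ has $\mu$-mean zero. Both $g$ and $\hat g$ vanish at $u=0$ and are Lipschitz in $u$, uniformly in $x$. Apply (EC.9) to $g(\cdot,u_k)$, with $G_k=\alpha_k\hat g(\xi_k,u_k)$. The martingale term in $\alpha_kg(\xi_{k+1},u_k)$ and the term $G_k$ are bounded by $C\alpha_k|u_k|$. The remainder satisfies

$$\big|\alpha_{k+1}\hat g(\xi_{k+1},u_{k+1})-\alpha_k\hat g(\xi_{k+1},u_k)\big|\le C\alpha_k^2\big(|u_k|+|w(\xi_{k+1})|\big).$$

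Fix $K$, and let $\Theta=\max_{k\le K}\|u_k\|_p/\omega_k$, which is finite. Up to time $K$, the sequence $\alpha_kg(\xi_{k+1},u_k)$ has order $C(1+\Theta)\sqrt{\alpha_k}\,\omega_k$.

The noise-free recursion started at $u_0$ is bounded by $\omega_k$. Comparing $u$ with it by Lemma EC.3 gives $\Theta\le C+C\sqrt{\alpha_0}\,\Theta$. For small $\alpha_0$, this bounds $\Theta$ uniformly in $K$. Comparing $u$ with $\bar u$ by the same lemma proves the remaining estimates. ∎

### EC.3.3. The Additive Recursion in Steady State

Let $\pi_\alpha^\circ$ be the image of $\pi_\alpha$ under multiplication by $\sqrt\alpha$.

**Lemma EC.5.** *For sufficiently small constant stepsize $\alpha$ and deterministic $(u_0,\xi_0)$, the recursion (EC.8) satisfies*

$$W_p(\bar u_k,\pi^\circ_\alpha)\le C\alpha+C(1-2c\alpha)^k\big(|u_0|+\sqrt\alpha\big).$$

*Proof.* **Cycles.** Start the data in $\mathsf D$, and let $\tau$ be the first return time to $\mathsf D$. Put

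$$m=\mathbb E\tau,\qquad \mathsf z=\sum_{k=1}^\tau w(\xi_k),\qquad \bar w=\sum_{k=1}^\tau|w(\xi_k)|.$$

Uniform ergodicity gives $\tau$ a geometric tail. Since $\{\tau\ge k\}$ is determined by time $k-1$,

$$\|\bar w\|_{2p}\le C\sum_k\mathbb P(\tau\ge k)^{1/(2p)}<\infty.$$

Successive cycles are independent and identically distributed. The standard cycle identities give $\mathbb E\mathsf z=m\mu(w)=0$ and $\operatorname{Cov}\mathsf z=m\Sigma$ (Meyn and Tweedie 2009, Section 17.2). Hence $\mathsf z=\sqrt m\,\sigma\zeta$, where $\zeta$ is as in Proposition 2.

**Independent noise.** Put $a=m\alpha$, and take $\alpha$ so small that $a\le1/2$. Consider

$$y_{n+1}=(1-a)y_n+aH_\alpha(y_n)+\sqrt a\,\sigma\zeta_{n+1}.\tag{EC.10}$$

Its kernel is a strict contraction in $W_p$, so it has a unique invariant law $\varpi$ with finite $p$th moment. Lemma EC.3 bounds this moment uniformly in $\alpha$.

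Choose a power of two $N$ with $Na\in(1/2,1]$. Start both (EC.10) and (3) from $\varpi$. Apply Proposition 2, with $b=H_\alpha-\mathrm{id}$, conditionally on the starting point, and then apply (4). This gives

$$W_p(\varpi,\pi_\alpha)\le C\sqrt\alpha+e^{-(1-\gamma)/2}\,W_p(\varpi,\pi_\alpha).$$

Therefore $W_p(\varpi,\pi_\alpha)\le C\sqrt\alpha$.

**The chain at regeneration times.** Let $x_n$ be the value of $\bar u$ at the end of the $n$th cycle. Each cycle acts as a strict contraction, so $(x_n)$ has an invariant law with finite $p$th moment. Start it from this law, and put $\Theta=\|x_0\|_p$.

During the first cycle, $|\bar u_k|\le|x_0|+\alpha\bar w$, and hence

$$|\bar u_k-x_0|\le3\alpha\tau(|x_0|+\bar w),\qquad k\le\tau.\tag{EC.11}$$

The same bound holds in every cycle. Summing (EC.8) over a cycle gives

$$x_{n+1}=(1-a)x_n+aF(x_n)+\alpha\mathsf z_{n+1}+\varepsilon_n,$$

where

$$\varepsilon_n=\alpha(\tau_{n+1}-m)\big(F(x_n)-x_n\big)+\varepsilon''_n,\qquad |\varepsilon''_n|\le6\alpha^2\tau_{n+1}^2(|x_n|+\bar w_{n+1}).$$

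The first term of $\varepsilon_n$ is a martingale difference. Relative to the step $a$, the sequence $\varepsilon$ has constant order $C(\sqrt\alpha\,\Theta+\alpha)$, and $\alpha\mathsf z_{n+1}$ has order $C\sqrt\alpha$.

Compare $x$ with the noise-free recursion by Lemma EC.3, and let $n\to\infty$. This gives $\Theta\le C\sqrt\alpha+C\sqrt\alpha\,\Theta$, so $\Theta\le C\sqrt\alpha$.

Thus $\varepsilon$ has order $C\alpha$. Deleting it produces $\sqrt\alpha$ times the recursion (EC.10), whose law converges to $\varpi$. A second application of Lemma EC.3 therefore shows that

$$W_p(x_0,\pi_\alpha^\circ)\le C\alpha.\tag{EC.12}$$

**Deterministic times.** Give $(\bar u_0,\xi_0)$ the joint law of the state at the end of a cycle in this stationary regime. Then $(\bar u_\tau,\xi_\tau)$ has the same law. It follows by telescoping that

$$m^{-1}\,\mathbb E\sum_{k<\tau}\delta_{(\bar u_k,\xi_k)}$$

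is invariant for the joint chain. Let $(u_k^*,\xi_k^*)$ be the corresponding stationary process.

The measure $m^{-1}\mathbb E\sum_{k<\tau}\delta_{(\bar u_k,\bar u_0)}$ couples the laws of $u^*_0$ and $x_0$, because $\tau$ is independent of $\bar u_0$. By (EC.11), its transport cost is at most $C\alpha$. Together with (EC.12), this gives

$$W_p(u^*_k,\pi^\circ_\alpha)\le C\alpha,\qquad\|u^*_k\|_p\le C\sqrt\alpha.$$

Finally, start (EC.8) from the prescribed $(u_0,\xi_0)$. Run $\xi$ and $\xi^*$ independently until the first time $\tau_c$ at which both lie in $\mathsf D$, and identically afterward. Uniform ergodicity gives $\tau_c$ a geometric tail. Pathwise contraction yields

$$|\bar u_k-u_k^*|\le(1-2c\alpha)^k|u_0-u_0^*|+\alpha\sum_{j=1}^{\tau_c}\big(|w(\xi_j)|+|w(\xi^*_j)|\big).$$

By Cauchy–Schwarz, the last sum has $L^p$ norm at most $C\sum_j\mathbb P(\tau_c\ge j)^{1/(2p)}\le C$. This proves the lemma. ∎

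## EC.4. Proofs of the Main Results

### EC.4.1. Constant Stepsize

*Proof of Theorem 1.* For constant stepsize, Lemma EC.4 gives

$$\|u_k-\bar u_k\|_p\le C\alpha+C\sqrt\alpha\,|u_0|e^{-c\alpha k/2}.$$

Adding Lemma EC.5 and dividing by $\sqrt\alpha$ proves (5).

For (6), start from an invariant law and condition on $\{|\theta_0|\le R\}$. By (5), for sufficiently large $k$ the conditional law of $\tilde\theta_k$ is within $C\sqrt\alpha+1/R$ of $\pi_\alpha$. It is also within $\mathbb P(|\theta_0|>R)$ of the invariant marginal in total variation. Let $R\to\infty$ and use the lower semicontinuity of $W_p$.

Under Assumption 3, $|H_\alpha(y)-H(y)|\le K_0\sqrt\alpha\,|y|^2$. Drive the two diffusions by the same Brownian motion from a common initial point with law $\pi$. Variation of constants bounds their $L^p$ distance at all times by $(1-\gamma)^{-1}\|H_\alpha-H\|_{L^p(\pi)}$. Letting time tend to infinity gives

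$$W_p(\pi_\alpha,\pi)\le C\sqrt\alpha,\tag{EC.13}$$

which completes the proof. ∎

*Proof of Corollary 1.* The distance between two means is at most $W_p$, so the first bound follows from Theorem 1. In the second, the leading terms $2\sqrt\alpha\,\bar y$ and $\sqrt{4\alpha}\,\bar y$ cancel. ∎

### EC.4.2. Decreasing Stepsizes

*Proof of Theorem 2.* For large $k_0$, the hypotheses of Lemma EC.4 hold. The product in its weight decays faster than every power of $k$. Hence $\|\bar u_k\|_p\le C\sqrt{\alpha_k}$ and $\|u_k-\bar u_k\|_p\le C\alpha_k$. These bounds also handle any bounded range of $k$.

Fix a large $K$, and put $J=\lfloor K/2\rfloor$ and $\alpha=\alpha_K$. Let $\hat u$ solve (EC.8) with constant stepsize $\alpha$, starting from $\bar u_J$ at time $J$. On $[J,K]$, the process $\bar u$ solves the same recursion with the extra input

$$\varepsilon_k=\alpha\vartheta_k\big(F(\bar u_k)-\bar u_k+w(\xi_{k+1})\big),\qquad\vartheta_k=\frac{\alpha_k}{\alpha}-1.$$

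Here $0\le\vartheta_k\le C(K-k)/K$ and $|\vartheta_{k+1}-\vartheta_k|\le C/K$. The sequence

$$\omega'_k=\sqrt\alpha\;\frac{c^{-1}+\alpha(K-k)}{\alpha K}$$

is admissible for the step $\alpha$. It satisfies $\sqrt\alpha\,\vartheta_k\le C\omega'_k$ and $1/K\le\omega'_k$. Using (EC.9) with $G_k=\alpha\vartheta_k\hat w(\xi_k)$, we see that $\varepsilon$ has order $C\omega'$. Lemma EC.3 then gives

$$\|\bar u_K-\hat u_K\|_p\le\frac{C\sqrt\alpha}{\alpha K}.$$

Apply Lemma EC.5 conditionally on the state at time $J$. Its transient term decays faster than every power of $K$, so $W_p(\hat u_K,\pi^\circ_\alpha)\le C\alpha$. Altogether,

$$W_p(\tilde\theta_K,\pi_{\alpha_K})\le C\Big(\sqrt{\alpha_K}+\frac1{K\alpha_K}\Big).$$

This is the stated bound. The last assertion follows from (EC.13). ∎

### EC.4.3. Sharpness and Q-Learning

*Proof of Proposition 1.* Here $\theta^*=0$, $\gamma=1/2$, and $H(y)=(0,\max\{y^1,0\}/2,0)$. The assumptions are immediate. The recursion is a pathwise contraction, so its stationary law is unique.

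In stationarity, $\tilde\theta^1$ has the law of $\sum_{j\ge0}t_j\xi_{j+1}$, where $t_j=\sqrt\alpha(1-\alpha)^j$. We have

$$\sum_jt_j^2=\frac12+O(\alpha),\qquad\sum_jt_j^3=\frac{\sqrt\alpha}3+O(\alpha),\qquad\sum_jt_j^4=O(\alpha).$$

Expanding the logarithm of the characteristic function gives

$$\mathbb E\sin\tilde\theta^1=-\frac{\mathbb E\xi_1^3}{18}e^{-1/4}\sqrt\alpha+O(\alpha).$$

Under $\pi$, the first coordinate is $N(0,1/2)$, so its sine has mean zero. Since the sine is 1-Lipschitz, the lower bound follows.

For the third coordinate, $\bar y^3=0$, while stationarity gives

$$\mathbb E\theta^3=\tfrac12\mathbb E(1-\cos\theta^1)=\frac\alpha8+O(\alpha^2).$$

Its extrapolated mean is therefore $-\alpha/4+O(\alpha^2)$. Corollary 1 supplies the matching upper bounds. ∎

*Proof of Corollary 2.* Use the maximum norm. Let $T(\xi,Q)$ replace the coordinate $(s,a)$ of $Q$ by $R+\delta\max_{a'}Q(s',a')$. This map is 1-Lipschitz in $Q$. Its mean has fixed point $Q^*$ and is a contraction with $\gamma=1-(1-\delta)\min_{s,a}\mu(s,a)$.

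The chain of observed transitions is uniformly ergodic. For any state $s_0$, the set $\{s'=s_0\}$ is an atom. The reward moments give the last part of Assumption 2.

By the Bellman equation, the $w(\xi_k)$ are martingale differences, each supported on one coordinate. Hence $\Sigma$ is diagonal, with entries $\mu(s,a)\varsigma(s,a)$.

Define $H$ so that $H(Y)-Y$ is the drift displayed in the corollary. Let $\Delta$ be the smallest positive gap $V^*(s)-Q^*(s,a)$, with $\Delta=\infty$ if there is none. For $|u|\le\Delta/2$, each maximum of $Q^*(s',\cdot)+u(s',\cdot)$ is attained on $\mathcal A^*(s')$, so $F(u)=H(u)$. Otherwise,

$$|F(u)-H(u)|\le2|u|\le4|u|^2/\Delta.$$

Thus Assumption 3 holds. ∎
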